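\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\Cq}{C_q}
\newcommand{\Cfq}{C_{{\mathbb F}_q}}
\newcommand{\kq}[1]{[#1]_q}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\pf}{\noindent{\bf Proof }}

\title{\Large\bf Counting spanning trees of the $q$-analogs of the hypercube
by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Srinivasan counted the spanning trees of two $q$-analogs of the hypercube,
the nonbinary hypercube $\Cq(n)$ and the Hasse diagram $\Cfq(n)$ of the
subspaces of $\Fq^n$. His proofs block diagonalize the Laplacians by means of
orthogonal Jordan bases for the up operator.

We give short proofs of both formulas that use neither Jordan bases nor
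representation theory. For $\Cfq(n)$, the main case, we apply Gaussian
elimination to the Laplacian one dimension at a time. Each pivot is a continued
fraction in the Laplacian of a Grassmann graph, and the formula is the product
of the determinants of the pivots. For $\Cq(n)$ it is enough to regroup the
eigenvalues of a product of stars.
\end{abstract}

\section{Introduction}

The determinant of a block tridiagonal matrix can be found by eliminating its
blocks one after another. This paper uses that procedure to simplify a count of
spanning trees due to Srinivasan {\bf\cite{s1}}.

Let $M$ be symmetric and block tridiagonal, with blocks $A_1,\ldots,A_n$ on the
diagonal and blocks $B_2,\ldots,B_n$ just below it. Its {\em pivots} are
\[
S_n=A_n,\qquad S_j=A_j-B_{j+1}^TS_{j+1}^{-1}B_{j+1}\quad(1\le j<n),
\]
provided the inverses exist. For $j=n-1,\ldots,1$ in turn, subtract
$B_{j+1}^TS_{j+1}^{-1}$ times block row $j+1$ from block row $j$. The result is
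block triangular with the pivots on the diagonal, so
\begin{equation}\label{elim}
\det M=\prod_{j=1}^n\det S_j .
\end{equation}
Usually the pivots are no easier to understand than $M$. In our main problem
their eigenvalues can be written down at once.

Write $c(G)$ for the {\em complexity} of a graph $G$, that is, its number of
spanning trees. The matrix tree theorem (Theorem 5.6.8 in {\bf\cite{ec2}})
says that $c(G)$ is the determinant of the Laplacian with the row and column of
any one vertex deleted. For connected $G$ it is also the product of the nonzero
Laplacian eigenvalues divided by the number of vertices. We now state the two
formulas of {\bf\cite{s1}}. Throughout, $n\ge1$, $0^0=1$, and a binomial or
Gaussian coefficient with lower index $-1$ is zero.

For an integer $q\ge2$, the {\em nonbinary hypercube} $\Cq(n)$ has vertex set
$\{0,1,\ldots,q-1\}^n$. Two vertices are adjacent when they differ in exactly
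one coordinate and one of them is $0$ there. Put $k^-=\max\{0,2k-n\}$.

\begin{thm}[Srinivasan]\label{nb}
The complexity of $\Cq(n)$ is
\[
n!\,\prod_{k=1}^{n}\,\prod_{l=k^-}^{k}
\left(\prod_{j=k}^{n+l-k}(qj-(q-1)l)\right)^{(q-2)^l\binom nl
\left\{\binom{n-l}{k-l}-\binom{n-l}{k-l-1}\right\}} .
\]
\end{thm}

For a prime power $q$, the vertices of $\Cfq(n)$ are the subspaces of $\Fq^n$,
two being adjacent when one is a hyperplane of the other. Let
$\kq{j}=(q^j-1)/(q-1)$, and let $\qb{n}{j}$ be the number of $j$-dimensional
subspaces. For $0\le k\le n/2$ put $F_q(n,k,n-k+1)=1$ and
$F_q(n,k,n-k)=\kq{k}+\kq{n-k}$, and for $k\le j<n-k$ put
\begin{equation}\label{rec}
\begin{split}
F_q(n,k,j)={}&(\kq{j}+\kq{n-j})\,F_q(n,k,j+1)\\
&-q^k\kq{j+1-k}\kq{n-k-j}\,F_q(n,k,j+2).
\end{split}
\end{equation}

\begin{thm}[Srinivasan]\label{vs}
The complexity of $\Cfq(n)$ is
\[
\kq{1}\kq{2}\cdots\kq{n}\,\prod_{k=1}^{\lfloor n/2\rfloor}
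F_q(n,k,k)^{\qb{n}{k}-\qb{n}{k-1}} .
\]
\end{thm}

Theorem \ref{nb} is proved in Section 3 and Theorem \ref{vs} in Section 4. The
second proof needs one elementary result on inclusion matrices, which is stated
in Section 2 and proved in Section 5.

\medskip
\noindent{\bf Background and motivation}
The earlier proofs of Theorem \ref{vs} first decompose the space spanned by the
vertices into symmetric Jordan chains for the up operator, and then take the
determinant of the Laplacian on each chain. In {\bf\cite{s1,s2}} the
decomposition is derived from the bijectivity of the inclusion map between
dimensions $k$ and $n-k$, the multiplicity freeness of the permutation modules
of $GL(n,\Fq)$, and Schur's lemma. A further induction gives the lengths of the
vectors in a chain. The decomposition goes back to Terwilliger {\bf\cite{t}}
and can also be obtained by the $\mathfrak{sl}_2$ method of Proctor
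{\bf\cite{p}} (see {\bf\cite{s3}} and Section 2 of {\bf\cite{gs}}), or built
inductively from the Goldman--Rota recurrence {\bf\cite{s4}}.

Our proof omits this decomposition altogether. There are no chains to
construct, and so no need to prove that they are independent, that they span,
or that they end at the right rank. Two steps remain.

(i) {\em The spectrum of one rank:} This comes from counting row sums and from
the fact that $AA^T$ and $A^TA$ have the same nonzero eigenvalues. The spectrum
of the Grassmann graph is classical (Delsarte {\bf\cite{d}}; Section 9.3 of
{\bf\cite{bcn}}), and this way of finding it is Stanley's
{\bf\cite{st1,st2}}. We include the few lines it takes.

(ii) {\em Elimination:} Each pivot is a function of the Grassmann Laplacian of
its own rank. As far as we know, this has not been used for Theorem \ref{vs}
before. The closest precedent we know is Section 4 of {\bf\cite{st1}}, where
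Stanley computes the characteristic polynomial of the adjacency matrix of
several consecutive ranks of a differential poset. Spiro {\bf\cite{sp}} counted
the spanning trees of two consecutive ranks of $\Cfq(n)$ from their spectrum.
Level by level elimination was used for balanced trees, where the pivots are
scalar, by Rojo and Soto {\bf\cite{rs}}. Klee and Stamps {\bf\cite{ks}} count
spanning trees of other graphs by Schur complements.

For Theorem \ref{nb} we claim no new idea. It is noted in {\bf\cite{s1}} that
the product structure of $\Cq(n)$ gives a formula for its complexity. We only
check that this formula telescopes to the stated one.

\section{Inclusion matrices and Grassmann graphs}

Let $q$ be a prime power. We call a $j$-dimensional subspace of $\Fq^n$ a
{\em $j$-space}. It contains $\kq{j}$ subspaces of dimension $j-1$ and lies in
$\kq{n-j}$ subspaces of dimension $j+1$. For $0\le j\le n$ set
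\[
d_j=\kq{j}+\kq{n-j},\qquad s_j=\kq{j}\kq{n+1-j},\qquad
m_j=\qb{n}{j}-\qb{n}{j-1}.
\]
Thus $d_j$ is the degree of a $j$-space in $\Cfq(n)$. Note that $s_0=0$,
$m_0=1$, and $s_{n+1-k}=s_k$ for $1\le k\le n$. The second coefficient in
(\ref{rec}) is a difference of two of these numbers, as was observed in
{\bf\cite{s2}}:
\begin{equation}\label{diff}
q^k\kq{j+1-k}\kq{n-k-j}=s_{j+1}-s_k\qquad(k\le j<n-k).
\end{equation}
Indeed, both sides equal $(q^k+q^{n+1-k}-q^{j+1}-q^{n-j})/(q-1)^2$.

For $1\le j\le n$, the {\em inclusion matrix} $U_j$ has rows indexed by the
$j$-spaces and columns by the $(j-1)$-spaces. Its $(X,Y)$ entry is $1$ if
$X\supset Y$ and $0$ otherwise. For $0\le j\le n$, the {\em Grassmann graph} on
the $j$-spaces joins $X$ and $Y$ when $\dim(X\cap Y)=j-1$, or equivalently when
$\dim(X+Y)=j+1$. Let $\Gamma_j$ be its Laplacian.

\begin{thm}\label{gr}
(i) For $1\le j\le n$,
\[
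U_jU_j^T=s_jI-\Gamma_j,\qquad U_j^TU_j=s_jI-\Gamma_{j-1},\qquad
\Gamma_jU_j=U_j\Gamma_{j-1}.
\]
(ii) For $0\le j\le n$,
\[
\det(xI-\Gamma_j)=\prod_{k=0}^{\min\{j,n-j\}}(x-s_k)^{m_k}.
\]
\end{thm}

\section{Complexity of $\Cq(n)$}

\pf ({\em of Theorem \ref{nb}}) The graph $\Cq(n)$ is the Cartesian product of
$n$ copies of the star with center $0$ and leaves $1,\ldots,q-1$. The Laplacian
of the star has eigenvalue $0$ on $(1,\ldots,1)$, eigenvalue $q$ on
$(q-1,-1,\ldots,-1)$, and eigenvalue $1$ on the $(q-2)$-dimensional space of
vectors that vanish at the center and have sum zero.

Tensor products of eigenvectors give an eigenbasis for the Laplacian of a
Cartesian product, and the eigenvalues add. Choose eigenvalue $1$ in $l$
factors, $q$ in $j-l$ factors, and $0$ in the rest. We see that each pair
$0\le l\le j\le n$ contributes the eigenvalue $qj-(q-1)l$ with multiplicity
\[
(q-2)^l\binom nl\binom{n-l}{j-l}
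=\sum_{k=l}^{\min\{j,\,n+l-j\}}(q-2)^l\binom nl
\left\{\binom{n-l}{k-l}-\binom{n-l}{k-l-1}\right\},
\]
where the sum telescopes. The triples $(k,l,j)$ that occur are those with
$0\le l\le k\le j\le n+l-k$. The triples with $k\ge1$ give the triple product
in the theorem. Those with $k=0$ give $0,q,\ldots,nq$, once each. The nonzero
ones among these have product $q^nn!$, and the matrix tree theorem divides by
$q^n$. $\Box$

\section{Complexity of $\Cfq(n)$}

Order the vertices of $\Cfq(n)$ by dimension and delete the row and column of
the zero subspace from the Laplacian. What is left is block tridiagonal, with
$A_j=d_jI$ and $B_j=-U_j$. Its pivots are
\[
S_n=d_nI,\qquad S_j=d_jI-U_{j+1}^TS_{j+1}^{-1}U_{j+1}\quad(1\le j<n).
\]
We compare them with the continued fractions
\begin{equation}\label{cf}
R_n(t)=d_n,\qquad R_j(t)=d_j-\frac{s_{j+1}-t}{R_{j+1}(t)}\quad(1\le j<n).
\end{equation}
The next lemma says that $S_j=R_j(\Gamma_j)$.

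\begin{lemma}\label{piv}
For $1\le j\le n$ and $t\ge0$, both $R_j(t)$ and $S_j$ are defined, and

\noindent(i) $R_j(t)\ge R_j(0)=\kq{j}$.

\noindent(ii) If $\Gamma_jv=tv$ then $S_jv=R_j(t)v$.

\noindent(iii) $\det S_j=\prod_{k=0}^{\min\{j,n-j\}}R_j(s_k)^{m_k}>0$.
\end{lemma}

\pf The symmetric matrix $\Gamma_j$ has a basis of eigenvectors, with
eigenvalues given by Theorem \ref{gr}(ii). So for each $j$, part (iii) follows
from (i) and (ii). We prove these by downward induction on $j$. They hold for
$j=n$, since $d_n=\kq{n}$. Let $j<n$. By induction $R_{j+1}(t)>0$ and $S_{j+1}$
is invertible, so $R_j(t)$ and $S_j$ are defined.

(i) We have
\[
\frac{s_{j+1}-t}{R_{j+1}(t)}\le\frac{s_{j+1}}{\kq{j+1}}=\kq{n-j},
\]
with equality at $t=0$. Subtract this from $d_j=\kq{j}+\kq{n-j}$.

(ii) Put $w=U_{j+1}v$, which may be zero. Theorem \ref{gr}(i) gives
$\Gamma_{j+1}w=tw$ and $U_{j+1}^Tw=(s_{j+1}-t)v$. By induction
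$S_{j+1}^{-1}w=w/R_{j+1}(t)$, so
\[
S_jv=d_jv-\frac{U_{j+1}^Tw}{R_{j+1}(t)}=R_j(t)v.\quad\Box
\]

\pf ({\em of Theorem \ref{vs}}) Apply the matrix tree theorem, formula
(\ref{elim}), and Lemma \ref{piv}(iii), and collect the factors with the same
$k$:
\[
c(\Cfq(n))=\prod_{j=1}^n\det S_j
=\prod_{j=1}^nR_j(0)\cdot\prod_{k=1}^{\lfloor n/2\rfloor}
\left(\prod_{j=k}^{n-k}R_j(s_k)\right)^{m_k}.
\]
The first product on the right is $\kq{1}\cdots\kq{n}$ by Lemma \ref{piv}(i).

Fix $1\le k\le n/2$ and put $f_j=\prod_{i=j}^{n-k}R_i(s_k)$ for
$k\le j\le n-k+1$, so that $f_{n-k+1}=1$. Since $s_{n-k+1}=s_k$, the continued
fraction (\ref{cf}) stops at $j=n-k$ when $t=s_k$, and $f_{n-k}=d_{n-k}$. For
$k\le j<n-k$, multiplying (\ref{cf}) at $t=s_k$ by $f_{j+1}$ gives
\[
f_j=d_jf_{j+1}-(s_{j+1}-s_k)f_{j+2}.
\]
By (\ref{diff}) this is the recurrence (\ref{rec}), with the same initial
values. Hence $f_k=F_q(n,k,k)$. $\Box$

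\section{Spectra of the Grassmann graphs}

It remains to prove the result stated in Section 2.

\medskip
\pf ({\em of Theorem \ref{gr}}) (i) Two distinct $j$-spaces contain exactly one
common $(j-1)$-space if they are adjacent in the Grassmann graph, and none
otherwise. Two distinct $(j-1)$-spaces lie in exactly one common $j$-space if
they are adjacent, and in none otherwise. So the first two identities hold off
the diagonal. The matrix $U_j$ has row sums $\kq{j}$ and column sums
$\kq{n+1-j}$, so every row of $U_jU_j^T$ and of $U_j^TU_j$ sums to $s_j$. The
rows of a Laplacian sum to zero, so the diagonals agree too. It follows that
$\Gamma_jU_j$ and $U_j\Gamma_{j-1}$ both equal $s_jU_j-U_jU_j^TU_j$.

(ii) The matrices $U_jU_j^T$ and $U_j^TU_j$ have the same nonzero eigenvalues,
with multiplicities, and their sizes differ by $m_j$. By (i),
\[
\det(xI-\Gamma_j)=(x-s_j)^{m_j}\det(xI-\Gamma_{j-1}).
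\]
As $\Gamma_0=(0)$, this proves the formula for $j\le n/2$. The other cases
follow because $X\mapsto X^\perp$ is an isomorphism between the Grassmann
graphs on $j$-spaces and on $(n-j)$-spaces. $\Box$

\medskip
\noindent{\bf Remark} Although we did not need it, the orthogonal symmetric
Jordan basis of the subspace lattice (Theorem 2.3 in {\bf\cite{s1}}) also
follows from Theorem \ref{gr}. The numbers $s_k$ with $0\le k\le n/2$ are
distinct, by (\ref{diff}) with $j=k$. So the $s_k$-eigenspace $E_{k,j}$ of
$\Gamma_j$ has dimension $m_k$ for $k\le j\le n-k$, and these spaces decompose
the span of the vertices orthogonally. By Theorem \ref{gr}(i), the up operator
kills $E_{k,n-k}$, and for $k\le j<n-k$ it maps $E_{k,j}$ into $E_{k,j+1}$ and
multiplies inner products by
\[
s_{j+1}-s_k=q^k\kq{j+1-k}\kq{n-k-j}>0 .
\]
Applying it repeatedly to an orthonormal basis of each $E_{k,k}$ therefore
gives the Jordan basis, with the singular values found in {\bf\cite{s1}}.

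\end{document}
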